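\documentclass{llncs}
\usepackage{amssymb,amsmath}

\newtheorem{theo}{Theorem}
\numberwithin{theo}{section}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{Def}[theo]{Definition}
\newcommand{\out}{\mathrm{out}}

\begin{document}

\title{A short construction of Schnyder-type structures for 5-connected triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Bernardi, Fusy and Liang proved that a triangulation of the pentagon carries a 5c-wood exactly when no cycle of length less than 5 encloses a vertex, that such a wood can be found in linear time, and that it yields a planar straight-line drawing. We give short, self-contained proofs of these results. The construction applies one lemma about plane maps twice, starting from Schnyder's 3-orientation, and uses the hypothesis on cycles in a single edge count. Planarity follows from the fact that each vertex of a face is the extreme point of that face in the direction given by its label.
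\keywords{Schnyder structures, angular map, 5-connected triangulations}
\end{abstract}

\section{Introduction}

Schnyder~\cite{S89,S90} showed that the inner edges of a simple plane triangulation can be oriented so that every inner vertex has outdegree 3. He split these edges into three trees, and obtained a straight-line drawing by counting faces between their branches. Bernardi, Fusy and Liang~\cite{BFL} found a counterpart with five trees for triangulations of the pentagon, the \emph{5c-woods}. Their main theorem says when 5c-woods exist, identifies them with certain labelings and orientations, and computes them in linear time. Their second theorem says that counting faces again gives a planar drawing in linear time.

In this article we reprove both results (Theorems~\ref{thm:main} and~\ref{thm:draw}). The construction in~\cite{BFL} starts from a regular edge labeling of an auxiliary triangulation of the 4-gon, and so depends on the theory of these labelings~\cite{F09,H93,KH}. It then adjusts the boundary, locates a root, and needs an accessibility property whose proof is omitted there. A complete proof is given in~\cite[Sec.~11--12]{GS}, within a much more general framework. The later bijective work of Fusy~\cite{F25} starts from the same auxiliary orientation, and quotes its existence and accessibility from these two papers.

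Our starting point is that the graph to be oriented is essentially \emph{the angular map of the angular map} of the triangulation. One lemma, which has nothing to do with triangles or pentagons, lifts an orientation from a map to its angular map. It raises the lower bounds on the old outdegrees by 1, and gives outdegree 1 to the new vertices. Using it twice gives
\[
(3)\ \longrightarrow\ (4,1)\ \longrightarrow\ (5,2,1),
\]
and $5,2,1$ are the outdegrees that encode a 5c-wood. Because the lemma deals with inequalities, no auxiliary vertex or distinguished root is needed. Its hypothesis passes from one step to the next by the Euler relation, so it has to be checked only on the triangulation itself. The other parts also become shorter. Necessity is a direct count that does not go through the acyclicity of the wood, and planarity needs neither the cones nor the case analysis of~\cite{BFL}.

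Section~\ref{sec:comb} proves the main theorem and Section~\ref{sec:draw} treats the drawing. The appendix contains the local bijections and three classical ingredients, with proofs. Nothing is assumed beyond the Euler relation and elementary plane topology.

Let us say what is borrowed. The basic move of the lifting lemma (take a directed spanning tree, then match the remaining edges to faces) is the one used in~\cite{BFL}, and the idea of climbing up from Schnyder woods one step at a time is from~\cite{GS}. Our contribution is to make the two steps instances of one statement, with a hypothesis that propagates. The bijections and the regions are those of~\cite{BFL}, and Lemmas~\ref{lem:nest} and~\ref{lem:extreme} reprove the case we need of the half-plane property found there. Counts like Lemma~\ref{lem:cycle} are standard for such structures; see for instance~\cite{FSS}.

\section{Schnyder structures on 5-triangulations}\label{sec:comb}

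\subsection{Triangulations and angular maps}

A \emph{plane map} is a connected graph embedded in the plane, possibly with loops and multiple edges. Vertices, edges and corners are \emph{outer} if they are incident to the unbounded face, and \emph{inner} otherwise. Each edge gives two opposite \emph{arcs}.

A \emph{5-triangulation} is a plane map $G$ bounded by a simple cycle $v_1,\dots,v_5$ (in clockwise order) in which all inner faces have degree 3. If $G$ has $n$ vertices, it has $3n-8$ edges and $2n-7$ inner faces. We call $G$ a \emph{5c-triangulation} if it has an inner vertex\footnote{This requirement is implicit in~\cite{BFL}: a pentagon with two chords carries none of the structures below.} and every simple cycle enclosing a vertex has length at least 5. In that case $G$ is simple, since a cycle of length $\ell$ enclosing no vertex encloses $\ell-2\geq1$ faces. Moreover the outer cycle has no chord, since a chord would create a 3-cycle and a 4-cycle, one of which encloses a vertex.

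The \emph{primal-dual completion} $G^+$ consists of the \emph{primal vertices} of $G$, an \emph{edge-vertex} subdividing each edge, and a \emph{dual vertex} in each inner face, joined to the edge-vertices of its three sides.

Let $M$ be a simple plane map whose inner faces are bounded by simple cycles. To form its \emph{angular map} $M^\diamond$, put a \emph{face-vertex} in each inner face, join it to all vertices of that face, and erase the edges of $M$. If $G$ is a 5c-triangulation, the inner faces of $G^\diamond$ are quadrangles, one for each inner edge of $G$, formed by the two ends and the two faces of that edge. Hence
\begin{equation}\label{eq:twice}
(G^\diamond)^\diamond \text{ is } G^+ \text{ with its five outer edge-vertices removed.}
\end{equation}

\subsection{The three incarnations}

We recall the structures of~\cite{BFL} on a 5-triangulation $G$. Indices, labels and colors are taken modulo 5. The \emph{jump} from label $i$ to label $j$ is the residue of $j-i$ in $\{0,\dots,4\}$.

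\begin{Def}
A \emph{5c-orientation} orients the inner edges of $G^+$ so that:
\begin{itemize}
\item[(O0)] no edge leaves an outer primal vertex;
\item[(O1)] the outdegree is $5$ at inner primal vertices, $2$ at dual vertices, and $1$ at all edge-vertices.
\end{itemize}
A \emph{5c-labeling} gives a label to each inner corner of $G$ so that:
\begin{itemize}
\item[(L0)] the corners at $v_i$ have label $i$;
\item[(L1)] clockwise around an inner vertex, the jumps are $0$ or $1$ and sum to $5$;
\item[(L2)] clockwise around an inner face, the jumps are $1,2,2$ in some order.
\end{itemize}
A \emph{5c-wood} gives a color to some of the inner arcs of $G$ so that:
\begin{itemize}
\item[(W0)] no colored arc leaves $v_i$, and the colored arcs entering $v_i$ have color $i$;
\item[(W1)] each inner vertex has exactly one outgoing arc $a_i$ of each color $i$, and $a_1,\dots,a_5$ are in clockwise order;
\item[(W2)] an arc of color $i$ entering an inner vertex lies in the closed clockwise angle from $a_{i+2}$ to $a_{i+3}$;
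\item[(W3)] each inner edge carries a colored arc.
\end{itemize}
\end{Def}

\begin{lem}\label{lem:bij}
The 5c-orientations, 5c-labelings and 5c-woods of a 5-triangulation are related by bijections computable in linear time. At an inner vertex, the corners of label $i$ are those between $a_{i+2}$ and $a_{i+3}$. If the arc $(u,v)$ has color~$i$, then the four labels around it (left and right at $u$, then right and left at $v$) are
\begin{equation}\label{eq:edge}
(i+2,\,i+3;\ j,\,k)\qquad\text{with}\quad (j,k)\in\{(i-1,i),\ (i,i),\ (i,i+1)\}.
\end{equation}
\end{lem}

The proof is a local check, given in Appendix~\ref{app:bij}. By (L2), each side of an inner face has a clockwise jump, and we call the side \emph{short} or \emph{long} according as this jump is 1 or 2. By~\eqref{eq:edge}, an inner edge has
\begin{equation}\label{eq:types}
\begin{array}{l}
\text{either two long sides and one colored arc,}\\
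\text{or one short side, one long side and two colored arcs.}
\end{array}
\end{equation}

\subsection{Existence and computation}

\begin{theo}[\cite{BFL}]\label{thm:main}
A 5-triangulation has a 5c-wood (resp.\ 5c-labeling, 5c-orientation) if and only if it is a 5c-triangulation. The three sets of structures are then in bijection, and a structure of each kind can be computed in time linear in the number of vertices.
\end{theo}

A \emph{capacity} on a graph is a function $c$ from its vertices to $\mathbb Z\cup\{\infty\}$. An orientation \emph{respects} $c$ if each vertex $v$ has indegree at most $c(v)$. For a set $A$ of vertices, let $c(A)=\sum_{v\in A}c(v)$, and let $e(A)$ be the number of edges with both ends in $A$. The \emph{margin} of $c$ is the minimum of $c(A)-e(A)$ over non-empty sets~$A$. A capacity $c$ on $M$ induces a capacity $c^\diamond$ on $M^\diamond$:
\[
c^\diamond(v)=c(v)-1\ \text{ for a vertex } v,\qquad c^\diamond(f)=\deg(f)-1\ \text{ for an inner face } f.
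\]

\begin{lem}[Lifting]\label{lem:lift}
Let $M$ be a simple plane map whose inner faces are bounded by simple cycles, and let $c$ be a capacity on $M$.
\begin{itemize}
\item[(a)] If $c$ has margin at least $1$, then an orientation of $M$ respecting $c$ can be turned in linear time into an orientation of $M^\diamond$ that respects $c^\diamond$ and has outdegree $1$ at every face-vertex.
\item[(b)] If $c$ has margin at least $2$, then $c^\diamond$ has margin at least $1$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Call $v$ \emph{free} if its indegree is less than $c(v)$. Let $A$ be the set of vertices that cannot be reached from a free vertex by a directed path. No vertex of $A$ is free and no edge enters $A$ from outside, so $c(A)=e(A)$ and $A$ is empty. A search from the free vertices therefore gives a forest $T$ containing an edge into each non-free vertex. Every vertex $v$, free or not, now has at most $c(v)-1$ incoming edges outside $T$.

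A forest does not disconnect the plane. So a search of the dual graph, starting at the outer face and never crossing $T$, reaches every inner face $f$. Let $e_f$ be the edge through which $f$ is first entered; these edges are distinct. In $M^\diamond$, orient the edge from $f$ to the head of $e_f$ away from $f$, and all other edges at $f$ toward $f$. Then $f$ has indegree $\deg(f)-1$, and $v$ has indegree at most $c(v)-1$.

(b) Consider a non-empty set $X=A\cup B$, where $A$ consists of vertices of $M$ and $B$ of inner faces. If $d_A(f)$ is the number of vertices of $f$ in $A$, then in $M^\diamond$
\[
c^\diamond(X)-e(X)=c(A)-|A|+\sum_{f\in B}\big(\deg(f)-1-d_A(f)\big).
\]
This is positive if $A$ is empty. Otherwise the induced subgraph $M[A]$ has $k\geq1$ components and, say, $m$ edges. Applying the hypothesis to each component gives $c(A)-m\geq2k$. A term of the sum is non-negative unless all vertices of $f$ lie in $A$. In that case it equals $-1$, and $f$ is one of the $m-|A|+k$ inner faces of $M[A]$. Hence $c^\diamond(X)-e(X)\geq c(A)-m-k\geq k\geq 1$. \qed
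\end{proof}

\begin{lem}\label{lem:margin}
On a 5c-triangulation $G$, let $c(v)=\deg(v)-3$ for inner vertices and $c(v)=\infty$ for outer vertices. Then $c$ has margin at least $2$.
\end{lem}

\begin{proof}
It suffices to consider a non-empty set $A$ of inner vertices. Let $G-A$ have $n'=n-|A|$ vertices, $e'$ edges and $f'$ faces. All its faces have degree at least~3. Two of them have degree at least 5: the outer face, and a face containing a vertex of $A$, whose boundary includes a simple cycle enclosing that vertex. From $2e'\geq3f'+4$ and $n'-e'+f'\geq2$ we get $e'\leq3n'-10$. So the number of edges meeting $A$ is
\[
\sum_{v\in A}\deg(v)-e(A)=3n-8-e'\geq3|A|+2,
\]
which says that $c(A)-e(A)\geq2$. \qed
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:main}: construction.}
Let $G$ be a 5c-triangulation. Compute Schnyder's orientation, in which every inner vertex has outdegree 3. This takes linear time and uses only that $G$ is simple (see Appendix~\ref{app:schnyder}). It respects the capacity $c$ of Lemma~\ref{lem:margin}. Apply Lemma~\ref{lem:lift}(a) to $(G,c)$ and then to $(G^\diamond,c^\diamond)$, as part (b) allows. By~\eqref{eq:twice}, each inner edge-vertex of $G^+$ now points to exactly one neighbor, each inner primal vertex $v$ has indegree at most $\deg(v)-5$, and each dual vertex has indegree at most 1.

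Whenever an inner edge of $G$ has an outer end (it has at most one), make its edge-vertex point to that end instead. This preserves the bounds and ensures (O0). The five faces along the outer edges now have indegree 0, so we can let each outer edge-vertex point to its face.

All inner edges of $G^+$ are now oriented. The outdegree is at least 5 at inner primal vertices, at least 2 at dual vertices, and 1 at edge-vertices. These lower bounds add up to
\[
5(n-5)+2(2n-7)+(3n-8)=4(3n-13)+5,
\]
which is the number of inner edges of $G^+$. So they are all attained, and we have computed a 5c-orientation in linear time. Lemma~\ref{lem:bij} gives the other two structures. \qed

\medskip
For the converse, fix a 5c-wood and its labeling on a 5-triangulation $G$. For a simple cycle $C$, let $J(C)$ be the sum of the jumps of its \emph{inward sides}, that is, the sides of its edges that face the interior. Let $\out(C)$ be the number of colored arcs that start on $C$ and run strictly inside it.

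\begin{lem}\label{lem:cycle}
Every simple cycle $C$ satisfies $J(C)-\out(C)=5$.
\end{lem}

\begin{proof}
Let there be $V$ vertices, $E$ edges and $F$ faces strictly inside $C$. By~\eqref{eq:types}, the two jumps of an inner edge and its number of colored arcs add up to 5. Summing over the $E$ edges gives $(5F-J(C))+(5V+\out(C))=5E$. The claim follows since $V-E+F=1$. \qed
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:main}: necessity.}
Since $G$ has an inner edge, it has an inner vertex by (W3) and (W0). Let $C$ be a shortest simple cycle enclosing a vertex, and let $\ell$ be its length. No face inside $C$ has two sides on $C$, for replacing them by the third side would give a shorter cycle enclosing the same vertices.

For each long inward side of $C$, consider the short side of the same face. Its edge lies strictly inside $C$, has an end on $C$, and has both arcs colored, so it contributes to $\out(C)$. These edges are distinct, because an edge has at most one short side. Hence $J(C)\leq\ell+\out(C)$, and Lemma~\ref{lem:cycle} gives $\ell\geq5$. \qed

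\section{Drawing 5c-triangulations}\label{sec:draw}

\subsection{Paths and regions}

Fix a 5c-triangulation $G$ with an arbitrary 5c-wood and the associated labeling.

\begin{lem}\label{lem:paths}
From an inner vertex $v$, the arcs of color $i$ lead along a simple path $P_i(v)$ to $v_i$. The five paths $P_i(v)$ pairwise meet only at $v$.
\end{lem}

\begin{proof}
Suppose a simple cycle $C$ contains two consecutive arcs $(x,y)$ and $(y,z)$ of color $i$. The inside corners at their origins have the same label ($i+2$ or $i+3$, according as the interior is on the left or on the right). So the inward jump of $\{x,y\}$ is congruent modulo 5 to the number of colored arcs leaving $y$ strictly inside $C$. Both numbers lie in $\{0,\dots,4\}$, so they cancel in $J(C)-\out(C)$.

This quantity would thus be 0 for a directed cycle of one color. It would be at most $2+2$ for a cycle made of two directed paths, each of one color, as only the jumps of their last arcs remain uncancelled. Lemma~\ref{lem:cycle} excludes both, and (W2) excludes opposite arcs of the same color. So $P_i(v)$ is simple and ends at an outer vertex, which is $v_i$ by (W0). Two of these paths cannot meet again after $v$, as their first meeting would close a cycle of the second kind. \qed
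\end{proof}

For $b\in\{a+1,a+2\}$, let $S_{a,b}(v)$ be the closed disc bounded by $P_a(v)$, $P_b(v)$ and the clockwise outer path from $v_a$ to $v_b$. It lies to the right of $P_a(v)$ and to the left of $P_b(v)$. The five \emph{regions} $R_i(v)=S_{i+2,i+3}(v)$ partition the inner faces, and $R_i(v)$ contains the corners of label $i$ at $v$.

\begin{lem}\label{lem:nest}
Let $u\neq v$ be inner vertices with $u\in S_{a,b}(v)$. Then $S_{a,b}(u)\subseteq S_{a,b}(v)$, and the inclusion is strict if $b=a+1$.
\end{lem}

\begin{proof}
Write $S=S_{a,b}(v)$. At an inner vertex $x\neq v$ of $P_a(v)$, the disc $S$ occupies the clockwise angle from the outgoing arc of color $a$ to the edge by which the path arrives. By (W2) this closed angle contains the outgoing arcs of colors $a+1$ and $a+2$, the former in its interior. The mirror statement holds on $P_b(v)$ for the colors $b-1$ and $b-2$. So no arc of color $a$ or $b$ leaves $S$. The boundary of $S_{a,b}(u)$ therefore lies in $S$, which gives the inclusion. If $b=a+1$, one of its two boundary edges at $u$ runs in the interior of $S$, so the inclusion is strict. \qed
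\end{proof}

\subsection{The drawing algorithm}

Let $V_1,\dots,V_5$ be unit vectors forming a regular pentagon in clockwise order. For an inner vertex $v$, let $|R_i(v)|$ be the number of faces in $R_i(v)$, and let $\alpha_i(v)=|R_i(v)|/(2n-7)$. The \emph{5c-barycentric drawing} places the vertices at
\[
p(v_i)=V_i,\qquad p(v)=\sum_{i=1}^5\alpha_i(v)V_i,
\]
and draws the edges as segments.

\begin{theo}[\cite{BFL}]\label{thm:draw}
The 5c-barycentric drawing of a 5c-triangulation with $n$ vertices is planar, and can be computed in $O(n)$ operations.
\end{theo}

Planarity is proved next, and the time bound in Appendix~\ref{app:time}.

\subsection{Proof of planarity}

\begin{lem}\label{lem:extreme}
Let $u\neq v$ be vertices of an inner face whose corner at $v$ has label~$i$. Then $V_i\cdot p(u)<V_i\cdot p(v)$.
\end{lem}

\begin{proof}
Every region contains a face, so inner vertices are drawn strictly inside the pentagon. This settles the case where $v$ is outer, as then $v=v_i$. Let $v$ be inner. In~\eqref{eq:edge}, each label at one end of the edge differs by $\pm2$ from some label at the other end. So a corner at $u$ next to the edge $\{u,v\}$ has label $i\pm2$. If $u$ is outer, then $p(u)=V_{i\pm2}$, which minimizes the scalar product with $V_i$ over the pentagon, and we are done. If $u$ is inner, then
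\[
u\in R_i(v)\qquad\text{and}\qquad v\in R_{i+2}(u)\cup R_{i-2}(u)=S_{i-1,i+1}(u).
\]
Put $\beta_i=\alpha_{i+2}+\alpha_{i-2}$. Lemma~\ref{lem:nest} gives $\alpha_i(u)<\alpha_i(v)$ and $\beta_i(u)\geq\beta_i(v)$. The claim follows, because
\[
V_i\cdot p=\cos\tfrac{2\pi}5+\big(1-\cos\tfrac{2\pi}5\big)\,\alpha_i-\big(\cos\tfrac{2\pi}5-\cos\tfrac{4\pi}5\big)\,\beta_i
\]
and both brackets are positive. \qed
\end{proof}

By (L2), the labels of an inner face are $i,i+2,i+3$ in clockwise order, for some $i$. By Lemma~\ref{lem:extreme}, its three vertices are drawn as the unique extreme points of their convex hull in the directions $V_i,V_{i+2},V_{i+3}$ respectively. They are therefore distinct and not collinear. These directions are in clockwise order, and the extreme point of a triangle moves clockwise when the direction does. So every inner face is drawn as a non-degenerate clockwise triangle. By a standard criterion, recalled in Appendix~\ref{app:degree}, the drawing is planar. \qed

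\subsection{A variation}

The proof in~\cite{BFL} uses the regularity of the pentagon. The argument above extends to any strictly convex pentagon in which each $V_i$ is the unique vertex farthest from the line $V_{i+2}V_{i-2}$. Let $\lambda_i$ be the distance to that line, and let $x,y,z$ be its values at $V_i,V_{i+1},V_{i-1}$. By symmetry we may assume $x>y\geq z>0$. Then
\[
\lambda_i(p)=(x-y)\,\alpha_i+(y-z)(\alpha_i+\alpha_{i+1})+z\,(1-\beta_i).
\]
Lemma~\ref{lem:nest} also applies to $R_i\cup R_{i+1}=S_{i+2,i+4}$, so Lemma~\ref{lem:extreme} holds with $\lambda_i$ in place of the scalar product with $V_i$. The gradients of $\lambda_1,\dots,\lambda_5$ are in clockwise order, and planarity follows as before.

\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:bij}}\label{app:bij}

\noindent\textbf{Orientations and labelings.}
An inner edge of $G^+$ joins an edge-vertex $x$ to a primal or dual vertex $y$. Encode its direction by a weight, in $\{0,1\}$ if $y$ is primal and in $\{1,2\}$ if $y$ is dual, the larger value meaning that the edge leaves $y$. At an inner vertex of $G^+$ of outdegree $d$, the weights sum to $d$, $3+d$ or $6-d$ for a primal, dual or edge-vertex respectively. So (O0) and (O1) say:
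\begin{itemize}
\item[$(*)$] the weights sum to 5 at each inner vertex of $G^+$, equal 0 at outer primal vertices, and equal 1 at outer edge-vertices.
\end{itemize}
The inner corners of $G$ correspond to the inner faces of $G^+$. Given a 5c-labeling, take as the weight of $\{x,y\}$ the jump across this edge, clockwise around $y$ and hence counterclockwise around $x$. By (L0)--(L2), the weights lie in the right ranges and satisfy $(*)$ except perhaps at inner edge-vertices. There the sum is a multiple of 5 between 2 and 6, so it is 5 as well.

Conversely, weights satisfying $(*)$ prescribe jumps that sum to 0 modulo 5 around each inner vertex of $G^+$. As $G^+$ fills a disc, these are the jumps of a labeling that is unique up to an additive constant. By $(*)$ the label is constant around $v_i$ and increases by 1 from $v_i$ to $v_{i+1}$, so exactly one constant gives (L0). The ranges and sums of the weights give (L1) and (L2).

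\medskip
\noindent\textbf{Labelings and woods.}
Give color $i$ to an arc when the corners to its left and right at its origin have labels $i+2$ and $i+3$. This is a bijection from the labelings satisfying (L0) and (L1) to the colorings that satisfy (W1) and color no arc leaving an outer vertex. For such a labeling, (L2) holds if and only if every side of an inner face has jump 1 or 2, because the three jumps of a face sum to a multiple of 5. This is automatic along outer edges, so consider an inner edge.

If it has no colored arc, its two jumps sum to 0 modulo 5 and cannot both be in $\{1,2\}$. If it has an arc $(u,v)$ of color $i$, its labels are $(i+2,i+3;j,k)$ with $k\in\{j,j+1\}$. Its jumps go from $i+3$ to $j$ and from $k$ to $i+2$. They are both in $\{1,2\}$ exactly in the three cases of~\eqref{eq:edge}, that is, exactly when $i\in\{j,k\}$. This is what (W2) requires of the arc if $v$ is inner, and what (W0) requires if $v$ is outer. Hence (L2) holds if and only if (W0), (W2) and (W3) do.

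Each of these conversions takes one traversal of $G^+$. \qed

\subsection{Schnyder's orientation}\label{app:schnyder}

We recall the classical shelling~\cite{FPP,S90} that gives outdegree 3 to every inner vertex of a simple 5-triangulation. Let $P$ be the path formed by the current outer contour without the edge $\{v_1,v_5\}$. A \emph{chord} is an edge other than $\{v_1,v_5\}$ joining two non-consecutive vertices of $P$. Some internal vertex $x$ of $P$ lies on no chord: if there are chords, choose one whose ends are closest along $P$, and take $x$ strictly between these ends.

Orient the two edges of $P$ at $x$ away from $x$, orient its other edges toward $x$, and delete $x$. Its neighbors outside $P$, if any, take its place on $P$. Repeat until only the edge $\{v_1,v_5\}$ remains, and orient it arbitrarily. An inner vertex receives one outgoing edge when it joins $P$ and two when it is deleted.

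For linear time, maintain the number of chords at each vertex of $P$, and a list of the internal vertices with none. New chords are found by scanning the edges of a vertex once, when it joins $P$. At most one edge ceases to be a chord at each deletion.

\subsection{The planarity criterion}\label{app:degree}

This standard degree argument is also used in~\cite{BFL}. Suppose that the outer cycle is drawn as a convex polygon, and every inner face as a non-degenerate clockwise triangle within it. Extend $p$ to a continuous map on the disc that sends each face homeomorphically to its triangle. The winding numbers of the triangles add up to that of the polygon, so every point of the polygon lying on no drawn edge is covered exactly once.

The map is open on the interior of the disc: the two triangles at an inner edge lie on opposite sides of it, and the triangles at an inner vertex wind around it at least once. So interior points are sent to the interior of the polygon. No two of them have the same image, or else an open set would be covered twice. The map is also injective on the boundary, so it is injective.

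\subsection{Time complexity}\label{app:time}

By Theorem~\ref{thm:main} a 5c-wood is found in linear time, so it remains to compute the numbers $|R_i(v)|$. We use a discrete Green formula, as in~\cite{PP}. Choose integers $\omega(x,y)=-\omega(y,x)$ on the arcs so that their clockwise sum around each inner face is 1. To do so, take a spanning tree of the dual graph rooted at the outer face, set $\omega=0$ on the edges it does not cross, and solve for the others from the leaves to the root. The clockwise sum of $\omega$ along any simple cycle is then the number of faces it encloses. If $h_i(v)$ is the sum of $\omega$ along $P_i(v)$, we get
\[
|R_i(v)|=h_{i+2}(v)+\omega(v_{i+2},v_{i+3})-h_{i+3}(v).
\]
All the values $h_i(v)$ are obtained in one traversal of the tree of color $i$ from its root $v_i$. This takes $O(n)$ operations, and completes the proof of Theorem~\ref{thm:draw}. \qed

\end{document}
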